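\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Reconstruction Codes for Multiple Deletions:\\ Sharp Thresholds and Codes for Three Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Levenshtein's sequence reconstruction problem, a receiver must recover a codeword of length $n$ from $N$ distinct noisy reads. When each read has lost a single bit, the minimum redundancy is known for every $N$ (Chrisnata, Kiah and Yaakobi, 2020).

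In this work, we treat any fixed number $t$ of deletions. We show that, up to $o(1)$ bits and away from finitely many thresholds, the minimum redundancy for $N$ reads equals that for a constant number of reads and at most $t$ deletions. This locates the values of $N$ at which the optimum passes from $o(1)$ to $\log\log n$ and then to $\log n$. Furthermore, we show that $(2t-3+o(1))\log n$ redundant bits suffice with three reads. For $t\ge3$, this coefficient was previously available with $\binom{2t}{t}+1$ reads. With two reads, $(2t-2+o(1))\log n$ bits suffice and $(t-1)\log n+\log\log n-O(1)$ bits are necessary.
\end{abstract}

\section{Introduction}

DNA based storage \cite{Organick} and racetrack memories \cite{Chee} both return several imperfect copies of the stored data. The {\em sequence reconstruction problem} of Levenshtein \cite{Lev01} asks how many distinct copies, or {\em reads}, determine the stored word. Cai, Kiah, Nguyen and Yaakobi \cite{Cai} turned this into a problem of code design: the device fixes the number $N$ of reads, and one seeks the code of least redundancy that is decodable from any $N$ of them.

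For a single deletion, Chrisnata, Kiah and Yaakobi \cite{CKY} completed the answer. The optimum is about $\log n$ bits for one read, about $\log\log n$ bits for two reads, and zero for three. For $t\ge2$ deletions, they showed that $\log\log n+O(1)$ bits roughly halve the number of reads. Later work concentrated on $t=2$ \cite{CKY22,SG23,SG25} and on the number of reads needed by classical deletion codes \cite{PGK}.

This paper studies the whole trade-off for every fixed $t$. Our starting point is that a typical word differs from each nearby word only in a few short windows, and that their longest common subsequences can be counted window by window. This yields an asymptotic formula for the intersection of two deletion balls. It also shows that pairs with several longest common subsequences differ in fewer windows, which makes them cheaper to exclude from a code.

We do not solve the problem in full. Our bounds meet when $N$ is large, but for constant $N$ and large $t$ they differ by a factor of almost two, as the known bounds for a single read do. The codes for two and three reads are not explicit. The next section gives the precise statements.

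\section{Preliminaries}

Throughout, $t$ is fixed, $n$ tends to infinity, and logarithms are to base two. Let $\D_t(x)$ be the set of words obtained from $x\in\{0,1\}^n$ by exactly $t$ deletions. For a real number $N>0$, a set $\C\subseteq\{0,1\}^n$ is an $(n,N;\D_t)$-{\em reconstruction code} if $|\D_t(x)\cap\D_t(y)|<N$ for all distinct $x,y\in\C$. The quantity of interest is
\[
\rho(n,N;\D_t)\triangleq\min\,(n-\log|\C|),
\]
where the minimum is over all such codes. It is nonincreasing in $N$, and the case $N=1$ is that of classical $t$-deletion-correcting codes.

A {\em substring} consists of consecutive letters. For words $a$ and $b$, let $d(a,b)$ be the least number of insertions and deletions that transform $a$ into $b$. Let $m(a,b)$ be the number of distinct longest common subsequences of $a$ and $b$. Finally, set
\[
T_k\triangleq\frac{(n/2)^k}{k!},
\]
which is asymptotically the size of a typical $k$-deletion ball.

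\subsection{Deletion Balls and Their Intersections}

We use the following classical facts.

\begin{theorem}[Levenshtein \cite{Lev66,Lev01b}]\label{thm:lev}
Fix $k\ge1$.
\begin{enumerate}[(i)]
\item If $x$ has $r$ runs, then $\binom{r-k+1}{k}\le|\D_k(x)|\le\binom{r+k-1}{k}$.
\item Distinct $x,y\in\{0,1\}^n$ have $|\D_k(x)\cap\D_k(y)|=O(n^{k-1})$.
\item $k\log n-O(1)\le\rho(n,1;\D_k)\le2k\log n+O(1)$, and $\rho(n,1;\D_1)=\log n+o(1)$.
\end{enumerate}
\end{theorem}

Extending work of Gabrys and Yaakobi \cite{GY}, Pham, Goyal and Kiah \cite{PGK} showed that $d(x,y)\ge2\ell$ implies
\[
|\D_t(x)\cap\D_t(y)|\le\binom{2\ell}{\ell}\frac{n^{t-\ell}}{(t-\ell)!}+O(n^{t-\ell-1}),
\]
and that the leading term is attained. In particular, any $(t-1)$-deletion-correcting code handles $t$ deletions with $\binom{2t}{t}+1$ reads. Sun and Ge \cite{SG25} observed that bounding the number of runs lowers the intersection size, so that constant redundancy suffices for $N=2T_{t-1}+O(n^{t-2})$.

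\subsection{Reconstruction Codes with a Constant Number of Reads}

For one deletion, the results of \cite{Cai,CKY} were sharpened as follows.

\begin{theorem}[Sun and Ge \cite{SG24}]\label{thm:sg}
We have $\rho(n,2;\D_1)=\log\log n-1+o(1)$.
\end{theorem}

For two deletions, the constructions in \cite{SG23,SG25} have redundancy $(c+o(1))\log n$, with $c=3,3,2,1$ for $N=2,3,4,5$, respectively. For a single read, the upper bound in Theorem~\ref{thm:lev}(iii) was recently improved.

\begin{theorem}[En Gad \cite{EnGad}]\label{thm:engad}
For $t\ge2$, we have $\rho(n,1;\D_t)\le(2t-1)\log n+O(\log\log n)$.
\end{theorem}

For $t\ge3$ and $N\le\binom{2t}{t}$, we know of no published bound with a smaller coefficient than that of Theorem~\ref{thm:engad}. On the converse side, it was asked in \cite{SG25} whether the clique covers of \cite{CKY} give lower bounds for other parameters.

\subsection{Main Contributions}

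Our results are the following.

\begin{itemize}
\item In Section~\ref{sec:reduction}, we reduce the problem with a growing number of reads to the problem with a constant number of reads, with an error of $o(1)$ bits (Theorem~\ref{thm:reduction}).
\item In Section~\ref{sec:lower}, we show that two reads require $(t-1)\log n+\log\log n-O(1)$ redundant bits for every $t$ (Theorem~\ref{thm:lower}).
\item In Section~\ref{sec:upper}, we show that $(2t-N+o(1))\log n$ redundant bits suffice for $N\in\{2,3\}$ and every $t\ge2$ (Theorem~\ref{thm:upper}).
\end{itemize}

Together, they extend the single-deletion solution of \cite{CKY} to every $t$.

\begin{theorem}\label{thm:main}
Fix $t\ge2$ and $0<\epsilon<1/2$, and write $\rho=\rho(n,N;\D_t)$.
\begin{enumerate}[(a)]
\item If $N\ge(2+\epsilon)T_{t-1}$, then $\rho=o(1)$.
\item If $(1+\epsilon)T_{t-1}\le N\le(2-\epsilon)T_{t-1}$, then\\ $\rho=\log\log n-1+o(1)$.
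\item If $(6+\epsilon)T_{t-2}\le N\le(1-\epsilon)T_{t-1}$, then\\ $\rho=\log n+o(1)$.
\item If $(2+\epsilon)T_{t-2}\le N\le(6+\epsilon)T_{t-2}$, then\\ $\rho=(1+o(1))\log n$.
\item If $N\le(2-\epsilon)T_{t-2}$, then $\rho\ge\log n+\log\log n-O(1)$.
\item If $N\le(1-\epsilon)T_{t-2}$, then $\rho\ge2\log n-O(1)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $t=3$, and ignore factors $1\pm\epsilon$ in the thresholds. Almost no redundancy is needed above $n^2/4$ reads. Between $n^2/8$ and $n^2/4$ reads, the optimum is $\log\log n-1+o(1)$. Between $n$ and $n^2/8$ reads, it is asymptotic to $\log n$. Below $n/2$ reads, it is at least $2\log n-O(1)$.
\end{example}

\section{Reduction to a Constant Number of Reads}\label{sec:reduction}

This section proves the following theorem.

\begin{theorem}\label{thm:reduction}
Fix integers $0\le s<t$ and $M\ge2$, and a real number $\epsilon>0$.
\begin{enumerate}[(i)]
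\item If $s\ge1$ and $(M-1+\epsilon)T_{t-s}\le N\le(M-\epsilon)T_{t-s}$, then
\[
\rho(n,N;\D_t)=\rho(n,M;\D_s)+o(1).
\]
\item If $\big(\binom{2s+2}{s+1}+\epsilon\big)T_{t-s-1}\le N\le(1-\epsilon)T_{t-s}$, then
\[
\rho(n,N;\D_t)=\rho(n,1;\D_s)+o(1).
\]
\end{enumerate}
\end{theorem}

Hence, for each $t$, only finitely many problems remain, namely those with $s\le t$ deletions and at most $\binom{2s}{s}$ reads. The only other values of $N$ that are not covered lie close to a threshold $jT_{t-s}$ with $1\le j\le\binom{2s}{s}$. There, monotonicity places $\rho$ between its values on the two sides. Part (ii) with $s=t-1$ also shows that $\rho(n,N;\D_t)\ge(t-1)\log n-O(1)$ for every constant $N$.

The proof has three steps.
\begin{itemize}
\item In Section~\ref{sec:local}, we decompose a pair of nearby words into long common segments and short windows.
\item In Section~\ref{sec:count}, we use the decomposition to count common subsequences.
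\item In Section~\ref{sec:redproof}, we show that the two problems being compared forbid the same pairs of typical words.
\end{itemize}

\subsection{Regular Words and Local Changes}\label{sec:local}

Restricting to words without long repeated substrings is a standard device, also used in \cite{ABGHK,EnGad}. Set $K=\lceil(2t+3)\log n\rceil$.

\begin{definition}
A word $x\in\{0,1\}^n$ is {\em regular} if its substrings of length $K$ are pairwise distinct and its number of runs is within $n^{2/3}$ of $n/2$.
\end{definition}

In a uniformly random word, the substrings of length $K$ at two given positions agree with probability $2^{-K}$. By the union bound and Hoeffding's inequality, only $O(2^n/n^{2t+1})$ words are not regular. By Theorem~\ref{thm:lev}(iii), an optimal code for at most $t$ deletions and any $N$ has $\Omega(2^n/n^{2t})$ words. Hence,
\begin{equation}\label{eq:regular}
\text{restricting to regular words changes $\rho$ by $o(1)$.}
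\end{equation}

An {\em alignment} of two words is an order-preserving matching between positions that carry equal letters. Set $\Lambda=(2t+1)K+3t$ and $W=2(2t+1)\Lambda+t$, so that $W=O(\log n)$.

\begin{lemma}\label{lem:decomp}
Let $x$ be regular, and let $y\in\{0,1\}^n$ satisfy $d(x,y)=2\ell\le2t$. Then we can write
\[
x=a_0u_1a_1\cdots u_qa_q,\qquad y=b_0u_1b_1\cdots u_qb_q,
\]
with $q\le2t+1$ and $|a_i|,|b_i|\le W$, so that the following hold.
\begin{enumerate}[(i)]
\item $\sum_i d(a_i,b_i)=2\ell$.
\item Every common subsequence of $x$ and $y$ of length at least $n-t$ has the form $c_0u_1'c_1\cdots u_q'c_q$. Here $c_i$ is a common subsequence of $a_i$ and $b_i$, and $u_i'$ is a subsequence of $u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an alignment $\A$ of $x$ and $y$ with $n-\ell$ pairs. It consists of at most $2\ell+1$ maximal {\em blocks}, in which consecutive positions are matched to consecutive positions. From every block longer than $2\Lambda$, remove the first and the last $\Lambda$ letters, which we call its {\em margins}. The remainders are the words $u_i$. The pieces between them consist of unmatched letters, margins and short blocks, so they have length at most $W$. Since $\A$ is a largest alignment, so is its restriction to each pair $(a_i,b_i)$. This gives (i).

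For (ii), let $\A'$ be an alignment with at least $n-t$ pairs. We claim that $\A'$ shares a pair with $\A$ in every margin. Suppose that $\A$ matches position $j$ to position $j+\sigma$ throughout the block, where $|\sigma|\le t$. Consider the $(2t+1)K+t$ positions of the margin that remain after we discard its outermost $2t$ positions. As $\A'$ leaves at most $t$ letters of each word unmatched, it matches some $K$ consecutive positions $j$ among these to $j+\sigma'$, for a single $\sigma'$ with $|\sigma'|\le t$. For these $j$, the position $j+\sigma'-\sigma$ lies in the block, and so
\[
x_j=y_{j+\sigma'}=x_{j+\sigma'-\sigma}.
\]
Regularity forces $\sigma'=\sigma$, which proves the claim.

In each long block, choose a shared pair in each of the two margins. For every position $j$ of $x$ between these pairs that is matched by $\A'$, match $j$ to $j+\sigma$ instead. The new alignment spells the same common subsequence, and it matches $u_i$ into $u_i$ and $a_i$ into $b_i$.
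\end{proof}

\subsection{Counting Common Subsequences}\label{sec:count}

The binomial bound below is due to \cite{PGK}. We include a short proof because we need it for words of unequal length.

\begin{lemma}\label{lem:binom}
Suppose that a longest common subsequence of $a$ and $b$ omits $i$ letters of $a$ and $j$ letters of $b$. Then $m(a,b)\le\binom{i+j}{i}$. In particular, $m(a,b)\le2^{d(a,b)-1}$ if $a\ne b$.
\end{lemma}

\begin{proof}
We use induction on $|a|+|b|$. If $i=0$ or $j=0$, then $m(a,b)=1$. If $a$ and $b$ begin with the same letter, then so does every longest common subsequence, and we remove this letter from both words. Otherwise, each longest common subsequence is still common after we remove the first letter of $a$, or after we remove the first letter of $b$. Hence $m(a,b)\le\binom{i+j-1}{i-1}+\binom{i+j-1}{i}=\binom{i+j}{i}$.
\end{proof}

The next lemma says that many longest common subsequences force few windows.

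\begin{lemma}\label{lem:places}
In Lemma~\ref{lem:decomp}, let $p$ be the number of indices $i$ with $a_i\ne b_i$. Then $p\le2\ell-\log m(x,y)$.
\end{lemma}

\begin{proof}
For a longest common subsequence, Lemma~\ref{lem:decomp}(ii) holds with $u_i'=u_i$ and with every $c_i$ longest. By Lemmas~\ref{lem:binom} and~\ref{lem:decomp}(i),
\[
m(x,y)\le\prod_{i:\,a_i\ne b_i}2^{d(a_i,b_i)-1}=2^{2\ell-p}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:intersection}
Let $x$ be regular, let $y\in\{0,1\}^n$ satisfy $d(x,y)=2\ell$, and let $\ell\le s\le t$. Then
\[
|\D_s(x)\cap\D_s(y)|=m(x,y)\,T_{s-\ell}+O(n^{s-\ell-1/3}).
\]
\end{lemma}

\begin{proof}
Put $k=s-\ell$. For $k=0$, the left side equals $m(x,y)$, so assume $k\ge1$. By Lemma~\ref{lem:binom}, the set $Z$ of longest common subsequences has bounded size. Every $z\in Z$ has $n/2+O(n^{2/3})$ runs. By Theorem~\ref{thm:lev}(i) and (ii),
\[
\Big|\bigcup_{z\in Z}\D_k(z)\Big|=|Z|\,T_k+O(n^{k-1/3}),
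\]
and this union lies in $\D_s(x)\cap\D_s(y)$.

Write any other word of the intersection as in Lemma~\ref{lem:decomp}(ii). Some $c_i$ is not longest, since otherwise the word would belong to the union. Thus at least $\ell+1$ of its $s$ deletions from $x$ fall in the windows $a_i$, and at most $k-1$ fall elsewhere. There are $O(W^tn^{k-1})$ such words.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}\label{sec:redproof}

Let $x$ and $y$ be distinct regular words with $d(x,y)=2\ell$, and let $n$ be large. Note that $T_{k-1}=o(T_k)$.

In case (i), Lemmas~\ref{lem:binom} and~\ref{lem:intersection} show that $|\D_t(x)\cap\D_t(y)|\ge N$ holds exactly when
\[
\ell<s,\qquad\text{or}\qquad\ell=s\text{ and }m(x,y)\ge M.
\]
The same lemmas show that this is also the condition for $|\D_s(x)\cap\D_s(y)|\ge M$.

In case (ii), the intersection $\D_t(x)\cap\D_t(y)$ has size at least $(1-o(1))T_{t-s}$ when $\ell\le s$. It has size at most $\big(\binom{2s+2}{s+1}+o(1)\big)T_{t-s-1}$ when $\ell>s$. So its size is at least $N$ exactly when $\D_s(x)\cap\D_s(y)$ is nonempty.

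In both cases, a set of regular words is a code for one problem if and only if it is a code for the other. The theorem now follows from \eqref{eq:regular}.\qed

\section{Lower Bound for $N=2$}\label{sec:lower}

We now show that the $\log\log n$ term of \cite{CKY} is present for every $t$, in addition to the sphere-packing term.

\begin{theorem}\label{thm:lower}
For every fixed $t\ge1$,
\[
\rho(n,2;\D_t)\ge(t-1)\log n+\log\log n-\log\big(2(t-1)!\big)-o(1).
\]
\end{theorem}

We apply a clique cover to a short prefix and a packing argument to the rest of the word.

\begin{lemma}[{\cite[Sec.~III]{CKY}}]\label{lem:cover}
For integers $\lambda\ge1$ and $h\ge2\lambda$, the set $\{0,1\}^h$ is covered by at most
\[
2^h\Big(\frac1\lambda+\Big(1-\frac{2\lambda}{4^\lambda}\Big)^{\lfloor h/(2\lambda)\rfloor}\Big)
\]
cliques. Here a clique is a set in which any two distinct words have two common subsequences of length $h-1$.
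\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $0<\delta<1$, and set $h=\lfloor n/\log n\rfloor$ and $\lambda=\lfloor\frac12(1-\delta)\log h\rfloor$. The power in Lemma~\ref{lem:cover} is then at most $\exp(-h^\delta/2)$, so the cover has at most $(1+o(1))2^h/\lambda$ cliques. Assign each word of length $h$ to one clique that contains it.

Let $\C$ be an $(n,2;\D_t)$-reconstruction code of regular words. Write each codeword as $x=x'x''$ with $|x'|=h$. To every pair $(x,z)$ with $x\in\C$ and $z\in\D_{t-1}(x'')$, associate the clique of $x'$ together with $z$.

This map is injective. Indeed, suppose that distinct codewords $x$ and $y$ give the same clique and the same $z$. Then $|\D_1(x')\cap\D_1(y')|\ge2$. For $x'\ne y'$ this is the clique property, and for $x'=y'$ it holds because a regular word has no constant prefix of length $h$. Appending $z$ gives two words in $\D_t(x)\cap\D_t(y)$, a contradiction.

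Each $x''$ has $(1-o(1))n/2$ runs. Hence, by Theorem~\ref{thm:lev}(i),
\[
(1-o(1))\,|\C|\,T_{t-1}\le(1+o(1))\frac{2^h}{\lambda}\,2^{n-h-t+1}.
\]
That is, $|\C|\le(1+o(1))(t-1)!\,2^n/(\lambda n^{t-1})$. Since $\delta$ is arbitrary, the theorem follows from \eqref{eq:regular}.
\end{proof}

\section{Reconstruction Codes with $N=2$ and $N=3$}\label{sec:upper}

The aim of this section is the following upper bound.

\begin{theorem}\label{thm:upper}
For every fixed $t\ge2$ and $N\in\{2,3\}$,
\[
\rho(n,N;\D_t)\le(2t-N+o(1))\log n.
\]
\end{theorem}

For $t\ge3$, three reads therefore attain the coefficient that Theorem~\ref{thm:engad} gives for $t-1$ deletions. By Theorem~\ref{thm:reduction}(ii), no constant number of reads can give a smaller coefficient without also improving on that theorem.

We derive Theorem~\ref{thm:upper} from a statement about local changes.

\begin{definition}
Distinct regular words $y$ and $y'$ are {\em $P$-close} if
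\[
y=U_0a_1U_1\cdots a_pU_p,\qquad y'=U_0b_1U_1\cdots b_pU_p,
\]
where $p\le P$, $|a_j|,|b_j|\le W$, and $\sum_jd(a_j,b_j)\le2t$.
\end{definition}

\begin{proposition}\label{prop:close}
Fix integers $P,R\ge2$. There is a set of regular words with no $P$-close pair whose redundancy is at most $(P-1+2/R)\log n+O(1)$.
\end{proposition}

Two ideas in the proof are En Gad's \cite{EnGad}. One is to hash the vector of substring counts by a random linear map. The other is that overlapping local changes save a factor of $n$. The theorems of \cite{EnGad} concern replacements of bounded length, whereas complementing an alternating substring is a single change of length up to $\Theta(\log n)$. We handle such changes with a closure argument, which replaces the odd-cycle argument of \cite{EnGad} and ends with a greedy step in the manner of Varshamov \cite{Var}. The plan is as follows.
\begin{itemize}
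\item In Section~\ref{sec:moves}, we describe $P$-close pairs by their substring counts.
\item In Section~\ref{sec:witness}, we show that, for most words, hash collisions form no large connected family.
\item In Section~\ref{sec:colour}, we deduce that boundedly many colours resolve the remaining collisions.
\end{itemize}

We use the constants $C=2P+1$, $e_0=0$, $e_{h+1}=2Ce_h+2t$ and $E=e_R$, and the length
\[
L=2\max\{W,\,2(E+1)K\}=O(\log n).
\]

\subsection{Substring Counts and Moves}\label{sec:moves}

Let $\Sigma$ consist of $0$, $1$ and $2L$ new letters $\#_1,\dots,\#_{2L}$. For a binary word $x$, put
\[
\hat x=\#_1\cdots\#_L\;x\;\#_{L+1}\cdots\#_{2L}.
\]
If $x$ is regular, then the substrings of $\hat x$ of length $K$ are distinct. A {\em gram} is a word of length $L$ over $\Sigma$. The vector $\Gamma(w)$ counts the occurrences of each gram as a substring of $w$.

\begin{definition}
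A {\em move} $\mu$ is a list of at most $P$ pairs $(A_j,A_j')$ of words over $\Sigma$, with $L\le|A_j|\le CL$ and $d(A_j,A_j')\le2t$. Its {\em source grams} are the grams of the words $A_j$, and its {\em target grams} are the grams of the words $A_j'$. Its vector is $v(\mu)=\sum_j\big(\Gamma(A_j')-\Gamma(A_j)\big)$.
\end{definition}

\begin{lemma}\label{lem:move}
If $y$ and $y'$ are $P$-close, then $\Gamma(\hat y')-\Gamma(\hat y)$ is a nonzero vector with entries in $\{0,\pm1\}$. It equals $v(\mu)$ for a move $\mu$ whose source grams all occur in $\hat y$.
\end{lemma}

\begin{proof}
The substrings of length $L-1$ are distinct within $\hat y$ and within $\hat y'$, so both count vectors have entries in $\{0,1\}$. Suppose that the two vectors are equal. The grams of $\hat y$ and $\hat y'$ that end at the first position where these words differ would then be two distinct grams of $\hat y$ with a common prefix of length $L-1$. This is impossible.

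Include the new letters in $U_0$ and $U_p$. Whenever an inner segment $U_j$ is shorter than $L$, merge it with the two windows next to it. Every common segment now has length at least $L$, and every window has length at most $(2P-1)L$. Extend each $a_j$ and $b_j$ by $L-1$ letters on both sides to obtain $A_j$ and $A_j'$. Each occurrence of a gram in $\hat y$ lies in exactly one $U_j$ or $A_j$, and likewise for $\hat y'$. The contributions of the $U_j$ cancel in the difference.
\end{proof}

Fix a regular word $x$. A word $w$ is {\em $e$-near} if $d(w,X)\le e$ for some substring $X$ of $\hat x$. Equivalently, $w$ has an alignment with such an $X$ that leaves at most $e$ letters unmatched in total. Substrings of $e$-near words are $e$-near.

\begin{lemma}\label{lem:near}
\begin{enumerate}[(i)]
\item Suppose that $w$ has two alignments with substrings of $\hat x$, leaving at most $e$ and $e'$ letters unmatched. If $|w|\ge(e+e'+1)K+e+e'$, then they match some letter of $w$ to the same position of $\hat x$.
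\item Suppose that $L\le|A|\le CL$ and $2Ce\le E$. If every gram of $A$ is $e$-near, then $A$ is $2Ce$-near.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The unmatched letters cut $w$ into at most $e+e'+1$ pieces, on each of which both alignments are contiguous. These pieces have total length at least $|w|-e-e'$, so one of them has length at least $K$. This piece occurs only once in $\hat x$.

(ii) Cover $A$ from left to right by at most $2C$ grams, each of which overlaps the earlier ones in at least $L/2$ letters. Suppose that the prefix covered by the first $i$ grams is $ie$-near. Since $L/2\ge(E+1)K+E$, part (i) applies to the overlap of this prefix with the next gram. Joining the two alignments at the letter given by (i) shows that the longer prefix is $(i+1)e$-near.
\end{proof}

\subsection{Random Hashing and Witnesses}\label{sec:witness}

Choose a prime $Q$ with $n^{P-1+2/R}\le Q\le2n^{P-1+2/R}$. Draw independent uniform elements $\xi_g\in\F_Q$, one for each gram $g$, and set $H(v)=\sum_gv_g\xi_g$. A move $\mu$ {\em survives} if $H(v(\mu))=0$.

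A move is {\em local to $x$} if, for each of its pairs, there is a substring $X_j$ of $\hat x$ with $d(A_j,X_j)\le E$ and $d(A_j',X_j)\le E$. We call the starting position of $X_j$ a {\em location} of the pair. Two moves are {\em linked} if some gram is a source or target gram of both.

\begin{definition}
A {\em witness} for $x$ is a list of $R$ surviving moves, all local to $x$, whose links form a connected graph and whose vectors are linearly independent over $\F_Q$.
\end{definition}

\begin{lemma}\label{lem:witness}
A fixed regular word has a witness with probability $O(n^{-1/2})$.
\end{lemma}

\begin{proof}
There are $(\log n)^{O(1)}$ pairs with a given location. Suppose that two pairs share a gram. Since $L\ge(2E+1)K+2E$, Lemma~\ref{lem:near}(i) applied to this gram shows that their substrings $X_j$ overlap. So their locations differ by $O(L)$.

Now count the connected lists of $R$ local moves. There are $O(1)$ ways to choose a spanning tree of links, together with the two pairs that realize each link. The move at the root has at most $P$ freely chosen locations. Each further move has one location within $O(L)$ of an earlier one, and at most $P-1$ others. Hence there are at most $n^{(P-1)R+1}(\log n)^{O(1)}$ lists.

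Moves with linearly independent vectors all survive with probability $Q^{-R}\le n^{-(P-1)R-2}$. The union bound completes the proof.
\end{proof}

\subsection{Colouring the Remaining Collisions}\label{sec:colour}

Let $\G$ be the graph on the regular words in which $y$ and $y'$ are adjacent when they are $P$-close and $H(\Gamma(\hat y))=H(\Gamma(\hat y'))$.

\begin{lemma}\label{lem:colour}
If $x$ has no witness, then the connected component of $x$ in $\G$ has a proper colouring with $3^R$ colours.
\end{lemma}

\begin{proof}
Let $S_0$ be the set of grams of $\hat x$. Obtain $S_{h+1}$ from $S_h$ by adding the target grams of all surviving moves whose source grams lie in $S_h$.

{\em Step 1: for $h<R$, every move whose source grams lie in $S_h$ is local to $x$.} Assume inductively that all grams in $S_h$ are $e_h$-near, as is clear for $h=0$. By Lemma~\ref{lem:near}(ii), each word $A_j$ of such a move is within distance $2Ce_h$ of a substring of $\hat x$. Then $A_j'$ is within distance $e_{h+1}\le E$ of the same substring. So the move is local, and all grams in $S_{h+1}$ are $e_{h+1}$-near.

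{\em Step 2: $S_R=S_{R-1}$.} Suppose that $g_R\in S_R\setminus S_{R-1}$. Given $g_h\in S_h\setminus S_{h-1}$, choose a surviving move $\mu_h$ that has all its source grams in $S_{h-1}$ and has $g_h$ as a target gram. If $h\ge2$, then some source gram $g_{h-1}$ of $\mu_h$ lies outside $S_{h-2}$, since otherwise $g_h\in S_{h-1}$. Continuing downwards, we obtain local moves $\mu_1,\dots,\mu_R$ in which consecutive moves are linked.

The coordinate of $v(\mu_h)$ at $g_h$ is a positive integer of size $O(L)$, and so it is nonzero in $\F_Q$. For $i<h$, the coordinate of $v(\mu_i)$ at $g_h$ is zero, because all grams of $\mu_i$ lie in $S_{h-1}$. Hence the vectors are linearly independent and the moves form a witness, a contradiction.

{\em Step 3: each gram is involved in few differences.} Suppose that all grams of $\hat y$ lie in $S_{R-1}$, and let $y'$ be adjacent to $y$. The move given by Lemma~\ref{lem:move} survives, and it is local by Step~1. By Step~2, all grams of $\hat y'$ again lie in $S_{R-1}$. By induction along paths from $x$, every edge of the component comes from a surviving local move.

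Let $V$ be the set of vectors $\Gamma(\hat y')-\Gamma(\hat y)$ over the edges of the component, and fix a gram $g$. The vectors in $V$ that are nonzero at $g$ come from pairwise linked moves. As there is no witness, they span a space of dimension at most $R-1$ over $\F_Q$. A vector in this space is determined by a fixed set of at most $R-1$ coordinates, and vectors in $V$ have entries in $\{0,\pm1\}$. So at most $3^{R-1}$ vectors in $V$ are nonzero at $g$.

{\em Step 4: the colouring.} Order the grams, and choose values $\psi_g\in\mathbb Z/3^R\mathbb Z$ one at a time. Consider a vector $v\in V$ whose last nonzero coordinate is at $g$. Since $v_g=\pm1$, the requirement $\sum_{g'}v_{g'}\psi_{g'}\ne0$ excludes exactly one value of $\psi_g$. By Step~3, an admissible value always remains. Then $y\mapsto\sum_g\Gamma(\hat y)_g\,\psi_g$ is a proper colouring of the component.
\end{proof}

\subsection{Proofs of the Main Results}

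\begin{proof}[Proof of Proposition~\ref{prop:close}]
By Lemma~\ref{lem:witness}, we can fix $H$ so that at least $2^{n-1}$ regular words have no witness. Colour each component that contains such a word as in Lemma~\ref{lem:colour}, and sort these words by hash value and colour. Two $P$-close words with the same hash value are adjacent in $\G$, so they have different colours. Hence no class contains a $P$-close pair. The largest class has at least $2^{n-1}/(3^RQ)$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $x$ and $y$ be distinct regular words with $|\D_t(x)\cap\D_t(y)|\ge N$. Put $d(x,y)=2\ell$, and let $p$ be as in Lemma~\ref{lem:places}. If $\ell\le t-1$, then $p\le2t-2$. If $\ell=t$, then $m(x,y)\ge N$, and so $p\le2t-1$ for $N=2$ and $p\le2t-2$ for $N=3$. In all cases, $x$ and $y$ are $P$-close with $P=2t+1-N$.

Thus the set in Proposition~\ref{prop:close} is an $(n,N;\D_t)$-reconstruction code with redundancy at most $(2t-N+2/R)\log n+O(1)$. Since $R$ is arbitrary, the theorem follows.
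\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the monotonicity of $\rho$ in $N$ throughout. Parts (a) and (c) follow from Theorem~\ref{thm:reduction}(ii) with $s=0$ and $s=1$, together with Theorem~\ref{thm:lev}(iii). Part (b) follows from Theorem~\ref{thm:reduction}(i) with $s=1$ and $M=2$, together with Theorem~\ref{thm:sg}. The lower bound in (d) follows from (c).

For the remaining claims, Theorem~\ref{thm:reduction} with $s=2$ gives
\begin{align*}
\rho&\le\rho(n,3;\D_2)+o(1)&&\text{in case (d)},\\
\rho&\ge\rho(n,2;\D_2)-o(1)&&\text{in case (e)},\\
\rho&\ge\rho(n,1;\D_2)-o(1)&&\text{in case (f)}.
\end{align*}
When $t=2$, we have $T_{t-2}=1$ and these inequalities are immediate. Now apply Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:lev}(iii), respectively.
\end{proof}

Table~\ref{tab:summary} compares the bounds for a constant number of reads. By Theorem~\ref{thm:reduction}, each entry for $s$ deletions and $M$ reads carries over to every $t>s$, with $N$ in the corresponding range of multiples of $T_{t-s}$.

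\begin{table}[!h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$t$ & $N$ & Lower bound & Earlier upper bound & This work\\
\hline\hline
$2$ & $2$ & $1$ & $3$ \cite{SG23} & $2$\\
$2$ & $3$ & $1$ & $3$ \cite{SG23} & $1$\\
$2$ & $4$ & $1$ & $2$ \cite{SG23} & $1$\\
\hline
$\ge3$ & $2$ & $t-1$ & $2t-1$ \cite{EnGad} & $2t-2$\\
$\ge3$ & $3,\dots,\binom{2t}{t}$ & $t-1$ & $2t-1$ \cite{EnGad} & $2t-3$\\
$\ge3$ & $>\binom{2t}{t}$ & $t-1$ & $2t-3$ \cite{EnGad,PGK} & $2t-3$\\
\hline
\end{tabular}
\vspace{1mm}
\caption{Coefficient of $\log n$ in bounds on $\rho(n,N;\D_t)$ for constant $N$}\label{tab:summary}
\end{table}

\end{document}
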